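\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{block}[thm]{}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Rationality of Hurwitz spaces]{The exact range of rationality of Hurwitz spaces\\ over curves of positive genus}
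\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth complex projective curve of genus $g\geq1$ and let $A$ be a line bundle of degree $e\geq 1$ on it. Consider the Hurwitz space $\cH^0_{d,A}(Y)$ of simply branched coverings of $Y$ of degree $d\geq 3$ with monodromy group $S_d$ and Tschirnhausen module of determinant $A^{-1}$. We prove that it is irreducible and rational, for every $A$, as soon as $(6-d)e>d(d-1)(g-1)$. The bound is optimal for every $Y$ and every $d$. When it fails and $A$ is general, no component of $\cH^0_{d,A}(Y)$ is uniruled, and all components are of general type if $g\geq2$.
\end{abstract}

\maketitle

\section*{Introduction}
Fix a smooth, irreducible, projective curve $Y$ of genus $g\geq1$ and integers $d\geq3$, $e\geq1$, $n=2e$. The coverings $\pi:X\to Y$ of degree $d$ with $n$ simple branch points and monodromy group $S_d$ are classified by the Hurwitz space $\cH^0_{d,n}(Y)$, which is irreducible by a theorem of Gabai and Kazez \cite{GK}. The rule $\pi\mapsto\det(\pi_*\cO_X/\cO_Y)^{-1}$ maps this space to $\Pic^eY$. Its rational curves therefore lie in the fibers $\cH^0_{d,A}(Y)$, $A\in \Pic^eY$.

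Kanev proved in \cite{K3}, after treating the case $g=1$, $d\leq 4$ in \cite{K1} and \cite{K2}, that $\cH^0_{d,A}(Y)$ is irreducible and unirational if $d=3$, $4$ or $5$ and $e$ is greater than $4(g-1)+4$, $12(g-1)+6$ or $40(g-1)+20$ respectively. He obtained rationality when, in addition, $e$ is prime to $2$, $6$ or $10$ respectively. Parts of this work were later extended to all degrees. Deopurkar and Patel \cite{DP1} showed that the Hurwitz space dominates the moduli space of vector bundles if $e\gg0$, and Coskun, Larson and Vogt \cite{CLV} showed that the general Tschirnhausen module is semistable for every $e$. When $g=e=1$ the Hurwitz space is described by the modular curve $X(d)$, according to Kani \cite{Kani}. For coverings of $\PP^1$ with ordered branch points the Kodaira dimension was studied by Farkas and Mullane \cite{FM}.

Our results are the following.

\begin{thm}\label{A}
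Let $Y$ be a smooth, irreducible, projective curve of genus $g\geq1$. Let $d\geq 3$ and $e\geq 1$ satisfy
\begin{equation}\label{bound}
(6-d)\,e>d(d-1)(g-1),
\end{equation}
that is, let $d\leq5$ and
\[
e>\begin{cases}2(g-1)&\text{if $d=3$}\\ 6(g-1)&\text{if $d=4$}\\ 20(g-1)&\text{if $d=5$.}\end{cases}
\]
Then $\cH^0_{d,A}(Y)$ is irreducible and rational for every $A\in\Pic^eY$.
\end{thm}

\begin{thm}\label{B}
Let $Y$ be as above and let $d\geq3$, $e\geq1$ be any integers for which \eqref{bound} fails.
\begin{enumerate}
\item[(i)] If $g=1$, then $\cH^0_{d,n}(Y)$ is not uniruled, and no $\cH^0_{d,A}(Y)$ has a uniruled component.
\item[(ii)] If $g\geq2$, then $\cH^0_{d,n}(Y)$ is of general type, and so is every component of $\cH^0_{d,A}(Y)$ for general $A$.
\end{enumerate}
\end{thm}

The general $\cH^0_{d,A}(Y)$ has positive dimension exactly when $2e>g$. So we obtain a complete answer to the unirationality problem for these spaces.

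\begin{cor}
Let $d\geq3$ and $2e>g\geq 1$. The following are equivalent: the inequality \eqref{bound} holds; $\cH^0_{d,A}(Y)$ is rational for every $A$; it is unirational for general $A$; it has a uniruled component for general $A$.
\end{cor}

The generality of $A$ cannot be omitted in Theorem~\ref{B}(ii), see Remark~\ref{special}. We do not determine the Kodaira dimension in case (i).

The proof of Theorem~\ref{A} uses, as in \cite{K3}, the description of coverings by sections of a vector bundle $R$. The inequality \eqref{bound} says only that $\chi(R)>0$. The bundle need not be globally generated, and we replace the Bertini theorems by an infinitesimal argument. For Theorem~\ref{B} we bound the canonical class from below by the discriminants of two semistable bundles and apply Moriwaki's theorem \cite{Mo}. Over $\PP^1$ such discriminants, and the canonical class, were computed on a partial compactification by Patel and Deopurkar \cite{Pa}, \cite{DP2}. When $d>6$ we use a bundle on the Galois closure which involves only six of the sheets.

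The paper is organized as follows. Section~\ref{s1} collects the known results we use. In Section~\ref{s2} we show that general bundles come from simple coverings whenever \eqref{bound} holds. In Section~\ref{s3} we introduce the bundles on the Galois closure and prove their semistability. Section~\ref{s4} contains the estimates along the boundary of a smooth compactification. The two theorems are proved in Section~\ref{s5}.

\begin{notation}
We work over $\CC$. We write $\cH=\cH^0_{d,n}(Y)$ and $\cH_A=\cH^0_{d,A}(Y)$. We denote by $\Delta\subset Y^{(n)}$ the locus of nonreduced divisors, by $\PP(W)$ the space of lines in $W$, and by $ad'(E)$ the sheaf of traceless endomorphisms of $E$. The sign $\sim$ means birational equivalence.
\end{notation}

\section{Preliminaries}\label{s1}

\begin{block}\label{hur}\emph{Hurwitz spaces.}
The branch morphism $b:\cH\to Y^{(n)}\setminus\Delta$ is finite and \'etale. The coverings in $\cH$ have no nontrivial automorphisms and form a universal family (\cite{K3} \S\S~4.1--4.3). The space $\cH$ is nonempty and irreducible (\cite{GK}, see also \cite{CLV} \S~2.2). If $g=1$, translations give a finite \'etale map $Y\times\cH_A\to\cH$, and all $\cH_A$ are isomorphic.
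\end{block}

\begin{lem}\label{indep}
The Kodaira dimension of $\cH^0_{d,n}(Y)$ depends only on $d$, $n$ and $g$.
\end{lem}
\begin{proof}
Let $\mathcal Y\to T$ be a smooth projective family of curves over a smooth connected base. Normalize the relative symmetric product $\mathcal Y^{(n)}$ in the relative Hurwitz space. The pair $(\mathcal Y^{(n)},\Delta)$ is analytically a product over $T$ near each of its points, hence so is the normalization. Its functorial resolution is therefore smooth and projective over $T$, and plurigenera are constant in such families \cite{Siu}.
\end{proof}

\begin{block}\label{CE}\emph{Coverings of degree $\leq5$.}
For a Gorenstein covering $\pi$ of any degree put
\[
E=(\pi_*\cO_X/\cO_Y)^\vee,\qquad F=\ker(S^2E\to\pi_*\omega_{X/Y}^{2}).
\]
These bundles have ranks $d-1$ and $d(d-3)/2$ and commute with base change \cite{CE}. Let $d\leq5$. Then $\det F\cong A^{d-3}$, where $A=\det E$. For any pair $(E,F)$ with such ranks and determinants put
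\[
R=S^3E\otimes A^{-1},\qquad R=F^\vee\otimes S^2E,\qquad R=\textstyle\bigwedge^2F\otimes E\otimes A^{-1}
\]
for $d=3,4,5$ respectively. The rank of $R$ is $N=2d(d-1)/(6-d)=4,12,40$, and $\det R=A^2$. So \eqref{bound} means that $\chi(R)=n-N(g-1)$ is positive.

A section $\eta$ of $R$ defines a subscheme $X_\eta$ of $\mathbf{Proj}\,S(E)$. It has \emph{the right codimension} if $X_\eta$ is finite over $Y$. Then $X_\eta\to Y$ is a Gorenstein covering with bundles $E,F$, and all Gorenstein coverings arise in this way (\cite{CE}, \cite{C}, \cite{LVW} \S~3). Two sections which define generically \'etale coverings give equivalent ones if and only if their classes in $\PP H^0(R)$ are in the same orbit of $Aut(E)\times Aut(F)$ (\cite{K3} Proposition~2.19).
\end{block}

\begin{block}\label{PV}\emph{The fiber of $R$.}
The fiber $V$ of $R$ is a representation of $G=SL_2$, $SL_3\times SL_2$ or $SL_4\times SL_5$. Let $\fg$ be the Lie algebra of $G$; it has dimension $N-1$. There is a simple graded Lie algebra $\fs=\bigoplus\fs_i$, of type $G_2$, $F_4$ or $E_8$, with $\fs_1=V$ and $\fs_0=\fg\oplus\CC z$, where $z$ is the grading element. Hence $G\times\CC^*$ has finitely many orbits in $V$ \cite{Vi}. The complement of the open orbit is the zero set of an irreducible $G$-invariant form $\delta$ of degree $N$ \cite{SK}. This form is the discriminant of the finite scheme defined by a vector of the right codimension (classical for $d=3$, see \cite{Bh} for $d=4,5$). Such vectors form an invariant open set which meets $\{\delta=0\}$. It therefore contains all orbits of codimension $\leq1$.
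\end{block}

\begin{lem}\label{null}
If $\delta(v)=0$, the tangent space at $v$ to the orbit $(G\times\CC^*)v$ is $\fg v$.
\end{lem}
\begin{proof}
Otherwise some $\xi\in\fs_{-1}=V^*$ vanishes on $\fg v$ but not on $v$. By the invariance of the Killing form $[v,\xi]$ is a nonzero multiple of $z$. So $v,z,\xi$ span a copy of $\mathfrak{sl}_2$, and $[\fs_0,v]=\fs_1$. Then the orbit of $v$ is open, a contradiction.
\end{proof}

\begin{block}\label{mor}\emph{Discriminants.}
Let $f:\cC\to Z$ be a flat projective family of curves over a smooth base and let $\cV$ be a vector bundle of rank $r$ on $\cC$. The line bundle
\[
\Lambda(\cV)=(\det Rf_*\cO_{\cC})^{r^2}\otimes(\det Rf_*\End\cV)^{-1}
\]
commutes with base change. By Riemann--Roch its rational class equals $f_*(2rc_2(\cV)-(r-1)c_1(\cV)^2)$. Suppose $\cC$ and $Z$ are quasi-projective varieties, and that the general fiber is smooth and connected with $\cV$ semistable on it. Then this class is weakly positive by Moriwaki's theorem \cite{Mo}, applied to a resolution of $\cC$. In particular its sum with any ample $\mathbb Q$-divisor is $\mathbb Q$-effective.
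\end{block}

\section{Coverings associated with general bundles}\label{s2}

In this section we assume \eqref{bound} and fix an arbitrary $A\in\Pic^eY$. Call a pair $(E,F)$ as in \S~\ref{CE} \emph{good} if both bundles are stable, when $g\geq2$, or direct sums of pairwise nonisomorphic stable bundles of equal slope, when $g=1$. This is an open condition. By \cite{K3} Lemmas~3.1--3.3 there is a family of good pairs with $\det E\cong A$, containing all of them, whose base $S$ is smooth and irreducible and whose Kodaira--Spencer maps are surjective onto $H^1(\fa)$, where $\fa=ad'(E)\oplus ad'(F)$. The bundles $R$ are semistable (\cite{K3} Corollary~3.5). Replace $S$ by the open set where $h^0(R)$ is minimal, and let $\mathbb H\to S$ be the vector bundle with fibers $H^0(R)$.

\begin{pro}\label{dom}
For general $\eta\in\mathbb H$ the covering $X_\eta\to Y$ is defined and belongs to $\cH_A$. Moreover $H^1(R)=0$.
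\end{pro}
\begin{proof}
We work near a general $\eta$, identify the determinants in the family with $A$ and $A^{d-3}$, and use local trivializations compatible with these identifications. Let $Q=R/\fa\eta$. We first observe:

$(*)$ \emph{Every $\sigma\in H^0(Q)$ is the derivative of $\eta$, modulo $\fa\eta$, along some tangent vector of $\mathbb H$.}

Indeed, cover $Y$ by two affine sets and lift $\sigma$ to $\sigma_1,\sigma_2$. On the overlap $\sigma_1-\sigma_2=a\eta$ for a section $a$ of $\fa$. The cocycle $1+\varepsilon a$ defines a first order deformation of $(E,F)$, on which the $\eta+\varepsilon\sigma_i$ glue. This deformation comes from $S$, because the Kodaira--Spencer map is surjective.

Suppose $\delta(\eta)\in H^0(A^2)$ is zero. Since there are finitely many orbits, the values $\eta'(y)$ lie in a single orbit, contained in $\{\delta=0\}$, for all $(\eta',y)$ in a dense open subset of $\mathbb H\times Y$. By $(*)$ and Lemma~\ref{null} every section of $Q$ is then a torsion section. The torsion subsheaf is a direct summand, so $H^0(Q/Q_{tors})=0$. But $Q/Q_{tors}$ is a nonzero quotient of $R$, so its slope is at least $n/N>g-1$. This contradicts Riemann--Roch.

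Thus $\delta(\eta)\neq0$. The map $\fa\to R$ is injective, $Q$ is invertible outside the zeros of $\delta(\eta)$, and $d\delta$ induces a nonzero map $Q\to A^2$. We claim that $Q_{tors}=0$. Let $p$ be a zero of $\delta(\eta)$. Since $\eta$ is general, $p$ extends to a holomorphically varying zero $p(\eta')$ of $\delta(\eta')$, of constant multiplicity, such that the orbit of $\eta'(p(\eta'))$ is constant. Apply $(*)$ to a torsion section $\sigma$. Its image in $A^2$ vanishes, so the derivative of $\delta(\eta')$ is zero, and hence so is that of $p(\eta')$. The derivative of $\eta'(p(\eta'))$ therefore represents $\sigma(p)\in Q\otimes\CC(p)=V/\fg\eta(p)$. By Lemma~\ref{null} we get $\sigma(p)=0$. As $Q_{tors}$ is a globally generated direct summand of $Q$, Nakayama's lemma proves the claim.

So $Q$ is a line bundle of degree $n$, and $Q\to A^2$ is an isomorphism. By $(*)$ the map $\delta:\mathbb H\to H^0(A^2)$ is dominant. Since $n\geq2g$, the section $\delta(\eta)$ has simple zeros. All values of $\eta$ lie in orbits of codimension $\leq1$, because $Q$ is invertible. By \S~\ref{PV} the scheme $X_\eta$ is a covering with reduced discriminant, so it is smooth and simply branched. Since $E^\vee$ is semistable of negative degree, $X_\eta$ is connected and its monodromy group is $S_d$ (\cite{K3} Lemma~3.11).

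Finally, $\eta$ extends along every tangent vector of $S$, so the map $H^1(\fa)\to H^1(R)$ is zero. Hence $H^1(R)\cong H^1(A^2)=0$.
\end{proof}

\begin{pro}\label{irr}
The variety $\cH_A$ is irreducible and is dominated by $\mathbb H$.
\end{pro}
\begin{proof}
Let $\cH'\subset\cH$ be the open set where $(E,F)$ is good and $H^1(R)=0$. By \S~\ref{CE} and Proposition~\ref{dom}, $\cH'\cap\cH_A$ is the image of a nonempty open subset of $\mathbb H$. So only irreducibility has to be shown. For general $A$ it follows from the density of $\cH'$ in $\cH$. This settles the case $g=1$.

If $g\geq2$, then $n\geq2g+1$ and every $L\in\Pic^nY$ is very ample. So $|L|\cap\Delta$ is the dual hypersurface of $Y$, of degree $2n+2g-2$. For a line $\ell\subset|L|$ transversal to it, the map $\pi_1(\ell\setminus\Delta)\to\pi_1(|L|\setminus\Delta)$ is surjective by Zariski's theorem. Hence $b^{-1}(\ell\setminus\Delta)$ and $b^{-1}(|L|\setminus\Delta)$ have equally many components. The former spaces form a topological fiber bundle over the connected manifold of all such pairs $(L,\ell)$. So the number of components is independent of $L$, and equals $2^{2g}$. The smooth variety $b^{-1}(|L|\setminus\Delta)$ is the disjoint union of the $2^{2g}$ nonempty sets $\cH_A$ with $A^2\cong L$. Each of them is therefore irreducible.
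\end{proof}

\section{Bundles on the Galois closure}\label{s3}

From now until Section~\ref{s5} the integers $d\geq3$ and $e\geq1$ are arbitrary. Put $k=\min(d,6)$ and let $S_k\subset S_d$ permute the first $k$ letters.

\begin{block}\label{reps}
Let $\rho_E\subset\CC^k$ be the standard representation of $S_k$, and let $\rho_F$ be the kernel of the coordinatewise multiplication $S^2\rho_E\to\CC^k$. Then $\rho_F\oplus\CC^k$ is the permutation representation on unordered pairs. For $\rho=\rho_E,\rho_F$ let $r$ be the dimension and let $a_1,a_2,a_3$ be the multiplicities in $\rho$ of the sign character of $S_2$, of the character $(-,+)$ of $S_2\times S_2$, and of the two-dimensional representation of $S_3$. Counting orbits gives
\[
(r,a_1,a_2,a_3)=(k-1,1,1,1)\quad\text{and}\quad(k(k-3)/2,\,k-3,\,k-4,\,k-3)
\]
respectively; $a_2$ is used only if $k\geq4$. Put $\nu=a_1(r-a_1)$ and
\[
\alpha_E=\frac{(6-k)(k-2)}{2(k-1)},\qquad\alpha_F=\frac{(k-2)(k-3)}{2k},\qquad\alpha=\frac{6-k}{2k(k-1)}.
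\]
We only consider those $\rho$ for which $\alpha_\rho>0$. Since $\alpha_\rho r/\nu$ equals $(6-k)/2$ for $\rho_E$ and $1/2$ for $\rho_F$, we have
\begin{equation}\label{weights}
\sum_\rho\alpha_\rho=1-\alpha,\qquad\sum_\rho\alpha_\rho\frac{ra_2}{\nu}=1,\qquad\sum_\rho\alpha_\rho\frac{ra_3}{\nu}=\frac32.
\end{equation}

Let $\widehat X$ be the Galois closure of a covering in $\cH$. For a transposition $\tau\in S_k$ let $\Gamma_\tau\subset\widehat X$ be its fixed locus, and let $\Gamma$ be the union of these disjoint divisors. Define
\begin{equation}\label{V}
\cV_\rho=\{s\in\rho\otimes\cO_{\widehat X}\mid s|_{\Gamma_\tau}\text{ takes values in }\rho^\tau\text{ for all transpositions }\tau\in S_k\}.
\end{equation}
If $z$ is a local equation of $\Gamma_\tau$ and $\rho^\pm$ are the eigenspaces of $\tau$, then locally $\cV_\rho=\rho^+\cO\oplus z\rho^-\cO$. So $\cV_\rho$ is the pull-back of the bundle $(\rho\otimes\cO_{\widehat X})^{S_k}$ on $\widehat X/S_k$.
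\end{block}

The next lemma is an instance of the relation between syzygies and representations found in \cite{CVZ}.

\begin{lem}\label{EF}
The duals of $\cV_E$ and $\cV_F$ are the pull-backs of the bundles $E$ and $F$ of the degree $k$ covering $\widehat X/S_{k-1}\to\widehat X/S_k$.
\end{lem}
\begin{proof}
For $E$ this is clear. The pull-back of $F$ is the saturated subsheaf of $S^2\cV_E^\vee$ with generic fiber $\rho_F$. Near $\Gamma_\tau$ we have
\[
S^2\cV_E^\vee=S^2\rho_E^+\,\cO\oplus z^{-1}\rho_E^+\rho_E^-\,\cO\oplus z^{-2}S^2\rho_E^-\,\cO.
\]
Since $\rho_F\cap S^2\rho_E^-=0$, this subsheaf is $\rho_F^+\cO\oplus z^{-1}\rho_F^-\cO$.
\end{proof}

In the following proof the use of elliptic normal curves is taken from \cite{BP} (see \cite{DP2} \S~3), and the induction on $g$ from \cite{CLV}.

\begin{pro}\label{ss}
For every $Y$ of genus $1$, and for some $Y$ of any given genus $g\geq2$, the bundles $\cV_\rho$ of a general covering in $\cH$ are semistable. If $g\geq2$ and $d\leq5$ one may also require that $E$ and $F$ be stable.
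\end{pro}
\begin{proof}
Since $\cH$ is irreducible, one example suffices. Recall that a bundle on a curve is semistable if and only if its pull-back to a finite cover is.

Let $g=e=1$. Then $X$ has genus $2$, and $\pi$ extends to a map from its Jacobian $J$ to $Y$. As $\pi$ does not factor through an isogeny, the fibers are translates of an elliptic curve $C$. The first $k$ sheets give sections $x_1,\ldots,x_k$ of $J\times_Y\widehat X\to\widehat X$. On a suitable \'etale cover $Z\to\widehat X$ we may identify $J\times_YZ$ with $C\times Z$ in such a way that $\sum x_i=0$. The sections $x_i$ and $x_j$ meet exactly over $\Gamma_{(ij)}$, and transversally. So the union $\Sigma$ of all $k$ sections is the pull-back of the covering in Lemma~\ref{EF}. We have $\cO(\Sigma)=\cO_C(k\cdot0)\boxtimes M$ with $M\in\Pic Z$. By adjunction the bundle $E$ of $\Sigma\to Z$ is $(H^0(\cO_C(k\cdot 0))\otimes M)/\cO_Z$. Let $I_2$ be the space of quadrics containing $C\subset\PP^{k-1}$; its dimension is $k(k-3)/2$. Restriction gives a map $I_2\otimes M^2$ to the bundle $F$ of $\Sigma\to Z$. It is injective on each fiber, since no quadric through $C$ contains a hyperplane. So it is an isomorphism, and $\cV_F$ is semistable. If $d\leq5$, then $E$ is semistable for general $\pi$ by \cite{CLV}. Both $E$ and $F$ are then stable, because their degrees $1$ and $d-3$ are prime to their ranks (for $d=3$ there is no $F$).

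If $g=1$ and $e$ is arbitrary, pull back such a covering of $Y_1$ along an isogeny $Y\to Y_1$ of degree $e$. The new monodromy group is normal in $S_d$ and contains a transposition, so it is $S_d$.

For $g\geq2$ use induction. Attach an elliptic curve carrying a covering as above, with two branch points, to a curve of genus $g-1$ carrying an example with $n-2$ branch points (the trivial covering if $n=2$). Do this at unbranched points and glue the coverings. The result deforms to a covering of any smoothing of the base, with monodromy group $S_d$. A bundle which is semistable on every component of a nodal curve is semistable on the general fiber of a smoothing, and is stable there if it is stable on some component. Indeed, after base change and desingularization, a subbundle of rank $s$ on the generic fiber gives a line bundle which maps to the $s$-th exterior power nontrivially on every component. Apply this to $\cV_\rho$, $E$ and $F$.
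\end{proof}

\begin{block}\label{models}\emph{Models.}
Let $Z\to Y^{(n)}$ be a morphism from a smooth variety or complex manifold, lifted to $\cH$ over a dense Zariski open set $Z^\circ$. A \emph{model} is an extension of the family of curves $\widehat X$ over $Z^\circ$ to a flat projective family $\cC\to Z$, together with extensions of the $\cV_\rho$ to vector bundles. Call it \emph{separated} if the closures of the $\Gamma_\tau$ are disjoint Cartier divisors, finite and flat over $Z$, and $\cV_\rho$ is given by \eqref{V}. In this case the quotients of $\End\cV_\rho$ and $\End\rho\otimes\cO$ by their intersection are $\cO_\Gamma(\Gamma)^{\oplus\nu}$ and $\cO_\Gamma^{\oplus\nu}$. Hence
\begin{equation}\label{norm}
\Lambda(\cV_\rho)\cong\Nm_{\Gamma/Z}\big(\cO_\Gamma(-\Gamma)\big)^{\nu}.
\end{equation}
Let $\kappa$ be the norm of $\omega_Y$ from the universal divisor to $Y^{(n)}$. Over $Z^\circ$ the divisor $\Gamma$ has $\mu=\binom k2(d-2)!$ points above each branch point, and $\cO_\Gamma(-2\Gamma)$ is canonically the pull-back of $\omega_Y$. So \eqref{norm} gives an isomorphism $\Lambda(\cV_\rho)^2\cong\kappa^{\nu\mu}$ over $Z^\circ$, canonical up to a constant. Any model now defines a $\mathbb Q$-divisor $\theta_\rho$, supported on $Z\setminus Z^\circ$, by
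\[
\Lambda(\cV_\rho)^2=\kappa^{\nu\mu}(\nu\mu\,\theta_\rho).
\]
It is compatible with base change. Consider a separated model and a smooth divisor $\{t=0\}$ in $Z$. If $\cO_\Gamma(-2\Gamma)$ is generated above the $i$-th branch point by $t^{-\lambda_i}dy$, where $y$ is a coordinate on $Y$, then \eqref{norm} shows that this divisor has coefficient $\sum\lambda_i$ in $\theta_\rho$.
\end{block}

\section{Degenerations of coverings}\label{s4}

\begin{block}\label{bdry}
Let $\overline{\cH}$ be a smooth projective compactification of $\cH$ on which $b$ extends to a morphism to $Y^{(n)}$. The boundary is the preimage of $\Delta$. Fix one of its components $D$. Let $P$ be a small polydisc around a general point of $D$, with $D=\{t=0\}$. Let $P'\to P$ be the cover $t=s^M$, with $M$ sufficiently divisible, and let $\phi$ be its automorphism $s\mapsto \exp(2\pi i/M)s$. Denote by $v$ the order of functions along $s=0$, normalized by $v(t)=1$. If $f\circ\phi=\exp(2\pi i\epsilon)f$, then $v(f)\in\epsilon+\mathbb Z$. Measuring $n$-forms against a generator of $K_P$ we have
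\begin{equation}\label{jac}
\ord_D(df_1\wedge\cdots\wedge df_n)\geq v(f_1)+\cdots+v(f_n)-1,
\end{equation}
because $t^{-v(f)}df$ has at most a logarithmic pole.

The local coordinates $y_1,\ldots,y_n$ of the branch points are functions on $P'$, permuted by $\phi$. Put $\omega=dy_1\wedge\cdots\wedge dy_n$. Since $\omega^2$ is a local generator of $\kappa^2$,
\begin{equation}\label{can}
K_{\overline{\cH}}=\kappa+\sum_D(\ord_D\omega)\,D\qquad\text{in }\Pic(\overline{\cH})\otimes\mathbb Q.
\end{equation}
We say $D$ is \emph{deep} if four or more branch points have a common limit along $D$.
\end{block}

\begin{lem}\label{deep}
Let $\lambda_i$ be the maximum of $v(y_i-y_j)$ over the other branch points with the same limit as the $i$-th, and $\lambda_i=0$ if there are none. If $D$ is deep, then $2\ord_D\omega\geq\sum\lambda_i$.
\end{lem}
\begin{proof}
For $\lambda>0$ consider the equivalence relation on indices given by having the same limit and $v(y_i-y_j)\geq\lambda$. A class $J$ with $|J|\geq2$, for any $\lambda$, is called a cluster. Put $\lambda_J=\min_{i,j\in J}v(y_i-y_j)$ and $\ell_J=\lambda_J-\lambda_{J'}$, where $J'$ is the next larger cluster ($\lambda_{J'}=0$ if $J$ is maximal). The children of $J$ are its maximal proper subclusters and its remaining elements. Let $L_J$ be the space of linear forms in the $y_i$ spanned by the differences of the barycenters of the children. Then
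\[
\sum_i\lambda_i=\sum_J|J|\ell_J,\qquad\sum_J\lambda_J\dim L_J=\sum_J(|J|-1)\ell_J.
\]
Every $f\in L_J$ has $v(f)\geq\lambda_J$; call $v(f)-\lambda_J$ its excess. Complete a basis of $\bigoplus L_J$, of total excess $\epsilon$, to a basis of all linear forms. By \eqref{jac} it suffices to arrange that
\[
\sigma:=\sum_J\Big(\frac{|J|}2-1\Big)\ell_J+\epsilon\geq1.
\]
All terms are nonnegative. Let $I$ be a maximal cluster with $m=|I|\geq4$ and write $\ell=\ell_I=p/q$ in lowest terms. We may assume $\ell<1$, so $q\geq2$. The barycenter $\bar y$ of $I$ is $\phi$-invariant. The children of $I$ are distinguished by the coefficient of $t^\ell$ in $y_i-\bar y$, which $\phi$ multiplies by a primitive $q$-th root of unity. So at most one child is fixed, and the others form orbits of length $q$. Choose a basis of $L_I$ of eigenvectors. Every nontrivial $q$-th root of unity occurs as an eigenvalue, and this gives an excess of at least
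\[
\sum_{j=1}^{q-1}\Big\{\frac{j-p}q\Big\}=\frac{q-1}2-(1-\ell),
\]
where braces denote fractional parts.

If the children form more than one orbit, there is also an invariant vector, of excess $\geq1-\ell$. Then $\sigma\geq\ell+(q-1)/2\geq1$. Otherwise $q$ divides $m$, and
\[
\sigma\geq\frac{m\ell}{2}+\frac{q-3}2\geq\frac m{2q}+\frac{q-3}2.
\]
The right side is at least $1$ unless $(q,m)=(2,4)$, when it is $1/2$. In that case $\phi$ exchanges two children $J_1,J_2$ of size two. Its eigenvalues on $L_{J_1}\oplus L_{J_2}$ are opposite. The orders of the two eigenvectors are at least $\lambda_{J_1}=\lambda_{J_2}$ and differ by $1/2$ modulo $\mathbb Z$. This supplies the missing $1/2$.
\end{proof}

\begin{block}\label{mild}\emph{Mild coverings.}
Call a finite flat $X_0\to Y$ \emph{mild} if $X_0$ is connected and the discriminant is a divisor with multiplicities $\leq3$. Then $X_0$ is reduced. A point of local degree $m$, with $c$ branches and delta invariant $\delta_0$, contributes $m-c+2\delta_0$ to the discriminant. So the only possible singularities are nodes and cusps. The ramification points and their miniversal deformations over $Y$ are the following, the germ itself being $u=0$:
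\begin{align*}
&(P_m)&&y=x^{m}+u_2x^{m-2}+\cdots+u_m,&&m=2,3,4;\\
&(Q_m)&&x^2=y^m+u_1y^{m-1}+\cdots+u_m,&&m=2,3;\\
&(T)&&x^3-xy+u_1x^2+u_2x+u_3=0.
\end{align*}
In each case the number of parameters equals the contribution to the discriminant. \'Etale coverings are rigid and $X_0\to Y$ has no infinitesimal automorphisms. So the product $U$ of these parameter spaces is the base of the universal deformation of $X_0\to Y$. Assume that $X_0\to Y$ is a limit of coverings in $\cH$. Then $U$ is a smooth germ of dimension $n$ whose general point belongs to $\cH$. The discriminant map $U\to Y^{(n)}$ is finite, since in each family above the discriminant is a monomial in $y$ only for $u=0$. (For $(T)$ it is $4w^3+u_1^2w^2-18u_1u_3w-4u_1^3u_3-27u_3^2$ with $w=y-u_2$.)

A flat family of mild coverings over a smooth $Z$, with general member in $\cH$, has a \emph{natural model}. Locally on $Y\times Z$ the family is given by a monic polynomial of degree $d$, that is, by a map to $\CC^d/S_d$. The pull-back $\cC$ of $\CC^d$ is flat over $Y\times Z$ and regular in codimension one. So it is the normalization of $Y\times Z$ in the Galois closure. By Chevalley's theorem $(\rho\otimes\cO_{\CC^d})^{S_k}$ is free over $\CC^d/S_k$. Its pull-back to $\cC$ is a vector bundle $\cV_\rho$, which is given by \eqref{V} in codimension one and so does not depend on the local choices. The natural model commutes with base change.
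\end{block}

\begin{lem}\label{identity}
For the natural model over $U$ one has $\operatorname{div}(\omega^2)=\sum_\rho\alpha_\rho\theta_\rho-\alpha\Delta$, where $\omega^2$ is viewed as a meromorphic section of $K_U^2$ and $\Delta$ is pulled back to $U$.
\end{lem}
\begin{proof}
Both sides are supported on $\Delta$. At a general point of a component exactly two branch points collide. The covering then has one point $(Q_2)$, two points $(P_2)$ in the same fiber, or one point $(P_3)$. Put $m=1,2,3$ respectively. By openness of versality there is a transversal disc, with coordinate $t$, over which the map from $\cC$ is given, near every point $q$ above the collision, by
\[
(z_1,z_2)\mapsto(y,t)=(z_1^m+z_2^m,\;z_1z_2).
\]
This is the quotient by the stabilizer $W_q\cong S_2$, $S_2\times S_2$ or $S_3$. The colliding branch points are $y=\pm2t^{m/2}$. So $\Delta$ has coefficient $m$ and $\operatorname{div}(\omega^2)$ has coefficient $m-2$.

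Blow up all the points $q$. The strict transforms of the $\Gamma_\tau$ are disjoint, and \eqref{V} defines a separated model $\cV'_\rho$. Near the mirror $z_1=z_2$ we have $y-2t^{m/2}=z_2^m((z_1/z_2)^{m/2}-1)^2$, and similarly near the others. So $\cO_\Gamma(-2\Gamma)$ is generated by $t^{-m/2}dy$ above the two colliding points. By \S~\ref{models} this model has $\theta'_\rho=m$.

We compare the two models near the exceptional curve $C_q$. Let $j=j(q)\in\{0,1,2,3\}$ be the number of transpositions in $W_q\cap S_k$; they generate this group. Each mirror has degree two over the disc, so $\sum_qj(q)=\mu$. Near $q$ the bundle $\cV_\rho$ has a basis of homogeneous covariants of $W_q\cap S_k$, say of degrees $n_1,\ldots,n_r$. By homogeneity $\cV'_\rho=\bigoplus\cO(n_iC_q)$ in this basis. A character which is nontrivial on $l$ reflections contributes the degree $l$, and the two-dimensional representation of $S_3$ contributes the degrees $1,2$. Hence $\nu_j=\sum_{i<i'}(n_i-n_{i'})^2=r\sum n_i^2-(\sum n_i)^2$ takes the values
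\[
\nu_0=0,\qquad\nu_1=\nu,\qquad\nu_2=4\nu-2ra_2,\qquad\nu_3=9\nu-4ra_3.
\]
By \eqref{weights} we have $\sum_\rho\alpha_\rho\nu_j/\nu=j-\alpha j^2$ in all four cases.

Pulling back $\cV_\rho$ to the blow-up does not change $\Lambda$. Replacing a summand $\cO$ by $\cO(lC_q)$ twists the determinant of cohomology by $(l-l^2)/2$ times the origin of the disc. Summing over $l=n_i-n_{i'}$ shows that $\Lambda(\cV'_\rho)$ is $\Lambda(\cV_\rho)$ twisted by $\sum_q\nu_{j(q)}$ times the origin. Thus $\theta_\rho=m-\frac2{\nu\mu}\sum_q\nu_{j(q)}$, and
\[
\sum_\rho\alpha_\rho\theta_\rho-\alpha m=(1-2\alpha)m-2+\frac{2\alpha}\mu\sum_qj(q)^2.
\]
If $\alpha=0$ this is $m-2$. If $\alpha\neq0$, then $k=d$ and all $j(q)$ equal $m$. So $\sum j(q)^2=m\mu$, and we again get $m-2$.
\end{proof}

It remains to verify a Reid--Tai condition, as Harris and Mumford did for the moduli space of curves \cite{HM}. The \emph{age} of a linear map with eigenvalues $\exp(2\pi i\epsilon_j)$, $0\leq\epsilon_j<1$, is $\sum\epsilon_j$.

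\begin{lem}\label{age}
Let $X_0\to Y$ and $U$ be as in \S~\ref{mild}. Every automorphism $\gamma\neq1$ of $X_0$ over $Y$ acts on the tangent space of $U$ with age at least $1$.
\end{lem}
\begin{proof}
A ramification point which is not fixed has type $(P_2)$ and lies in an orbit of length $2$ or $3$. The parameters of such an orbit are permuted and contribute $1/2$ or $1$ to the age. At a fixed ramification point $\gamma$ acts by $x\mapsto\zeta x$. Up to replacing $\gamma$ by its inverse throughout, the eigenvalues are $\zeta^2,\ldots,\zeta^m$ with $\zeta^m=1$ for $(P_m)$. For $(Q_m)$ we have $\zeta=\pm1$ and the eigenvalues are $1$. For $(T)$ we have $\zeta=\pm1$ and they are $\zeta,1,\zeta$.

Suppose the age is less than $1$. Then there are no orbits of length $3$, and $\zeta=1$ at points $(T)$. So if a power of $\gamma$ is the identity on one branch at a singular point, it is the identity on all branches. Since $X_0$ is connected, a nontrivial power of $\gamma$ is not the identity on any component. In particular there are no points $(T)$, and stabilizers act faithfully on germs. As ramification points exist, the order of $\gamma$ is $2$, $3$ or $4$. The quotient $X_1=X_0/\langle\gamma\rangle$ is smooth, and $X_0$ is smooth unless the order is $2$.

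Let the order be $2$. The age is half the number of exchanged pairs and points $(P_4)$. These correspond to the ramification points of $X_1\to Y$, which are simple, so their number is even. Thus the age is $0$ and $\gamma$ acts trivially on $U$. Then $\gamma$ deforms to an automorphism of a covering in $\cH$, which is impossible.

Let the order be $3$. The ramification points are exactly the fixed points of $\gamma$ and have type $(P_3)$. The local monodromies of the cyclic covering $X_0\to X_1$ have product $1$, so the $\zeta$ have product $1$. The age is a positive integer, a contradiction.

Let the order be $4$. Each branch point of $X_0\to X_1$ comes from a point $(P_4)$ or from an exchanged pair, and contributes at least $1/2$. A ramified cyclic covering has at least two branch points. This is again a contradiction.
\end{proof}

\begin{pro}\label{local}
For every boundary divisor $D$ there is a model, defined over any sufficiently ramified cover of the generic point of $D$, such that
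\[
2\ord_D\omega\;\geq\;\sum_\rho\alpha_\rho\,v(\theta_\rho)-\alpha\,v(\Delta).
\]
If $D$ is deep and $d\leq5$, the inequality is strict. If $D$ is not deep, the model is natural.
\end{pro}
\begin{proof}
Let $D$ be deep. After a base change the branch points are sections. Blow up the points where they meet until they are disjoint. The $i$-th section then has local equation $t^{-\lambda_i}(y-y_i)$. After a further base change the normalization in the Galois closure is unramified along the components of the special fiber, by Abhyankar's lemma. Near a section it is obtained by extracting a square root of the equation. This is a separated model with $v(\theta_\rho)=\sum\lambda_i$. Now use Lemma~\ref{deep}, \eqref{weights} and $v(\Delta)>0$.

Suppose $D$ is not deep. Let $\mathcal X$ be the normalization of $Y\times P'$ in the universal covering. It is unramified along $s=0$ by Abhyankar's lemma. A normal space is Cohen--Macaulay outside codimension $3$. Since our point of $D$ is general, $\mathcal X$ is therefore flat over $Y\times P'$. It is a family of mild coverings, and we take its natural model. The automorphism $\phi$ lifts to $\mathcal X$ and induces an automorphism $\gamma$ of the central fiber $X_0\to Y$. The classifying map $P'\to U$ intertwines $\phi$ and $\gamma$. Choose coordinates $u_1,\ldots,u_n$ on $U$ which are eigenfunctions of $\gamma$. By Lemma~\ref{identity} it suffices to show that $\ord_D(du_1\wedge\cdots\wedge du_n)\geq0$. If $\gamma=1$, the $u_i$ descend to holomorphic functions on $P$ and this is clear. If $\gamma\neq1$, then $\sum v(u_i)\geq1$ by Lemma~\ref{age}, and we apply \eqref{jac}.
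\end{proof}

\section{Birational type of Hurwitz spaces}\label{s5}

\begin{proof}[Proof of Theorem~\ref{A}]
Irreducibility was shown in Proposition~\ref{irr}. Let $h_E$ and $h_F$ be the greatest common divisors of the rank and the degree of $E$ and of $F$, with $h_F=1$ if $d=3$. They are coprime, and $h=h_Eh_F$ divides both $e$ and $N/2$. So $\chi=h^0(R)=2e-N(g-1)$ satisfies $\chi\geq2h$. Let $K$ be the function field of the product of the moduli spaces of semistable $E$ and $F$ with the prescribed determinants.

\emph{Case $g\geq2$.} By Proposition~\ref{irr} and \S~\ref{CE}, $\CC(\cH_A)$ is the function field of the Severi--Brauer variety $\Sigma$ over $K$ defined by the spaces $\PP H^0(R)$. Fix $y_0\in Y$. The spaces $\PP(E_{y_0})$ and $\PP(F_{y_0})$ define Severi--Brauer varieties $W_E$, $W_F$, with classes $\psi_E,\psi_F$. The class $\psi_E$ is also represented by $\PP H^0(E(ly_0))$ for $l\gg0$, so its index divides $h_E$. Likewise the index of $\psi_F$ divides $h_F$. The weights with which scalars act on $R$ show that the class of $\Sigma$ is
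\[
3\psi_E,\qquad2\psi_E-\psi_F,\qquad\psi_E+2\psi_F\qquad(d=3,4,5).
\]
Hence a field splits $\Sigma$ if and only if it splits both $\psi_E$ and $\psi_F$.

Let $W=W_E\times W_F$, where we omit $W_E$ if $h_E=1$ and $W_F$ if $h_F=1$. The moduli space of bundles with fixed determinant is rational when rank and degree are coprime \cite{KS}. The moduli space of such bundles together with a line in the fiber at $y_0$ is rational for any rank and degree (\cite{BY}, \cite{Ho}). So $K(W)$ is purely transcendental over $\CC$. It suffices to show that $\Sigma\sim W\times\PP^{\chi-1-w}$, where $w=\dim W$.

Of two Severi--Brauer varieties with the same class, the larger is birational to the product of the smaller with a projective space \cite{Ro}. If $d=5$ and $h=2$, this applies directly, since $W=W_E$ has the class of $\Sigma$ and $w=3\leq\chi-1$. In all other cases $w\leq h$. Indeed, the possible pairs $(h,w)$ are $(1,0)$, $(2,1)$, $(3,2)$, $(6,3)$, $(4,3)$, $(5,4)$, $(10,7)$ and $(20,7)$. So $w\leq\chi-h$. Let $\Sigma_0$ be the variety of dimension $h-1$ in the class of $\Sigma$. Each of $\Sigma_0$ and $W$ becomes rational over the function field of the other. Therefore
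\[
\Sigma\sim\Sigma_0\times\PP^{\chi-h}\sim\Sigma_0\times W\times\PP^{\chi-h-w}\sim W\times\PP^{\chi-1-w}.
\]

\emph{Case $g=1$.} By Atiyah's classification a general $E$ is a sum of $h_E$ stable bundles, which are determined by their determinants and admit a universal family. The unordered sets of determinants with product $A$ form a projective space $\PP^{h_E-1}$. The same holds for $F$, so $K$ is purely transcendental. Taking direct images of the universal stable bundles we obtain generic bundles $E,F$ on $Y_K$. Their endomorphism algebras are field extensions $K_E,K_F$ of degrees $h_E,h_F$. For an extension $L/K$ let $T_L=\Res_{L/K}\mathbb G_m/\mathbb G_m$. This torus is open in $\PP(L)$, hence rational. By Proposition~\ref{irr} and \S~\ref{CE} it suffices to prove that $\PP(H)/(T_{K_E}\times T_{K_F})$ is rational over $K$, where $H=H^0(Y_K,R)$. We use the fact that a representation of a torus over $K$ is determined by its weights over $\overline K$.

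Let $d=3$. We may assume $h_E=2$. Identify $A$ with $\det E$, so that scalars act on $H$ with weight one. The two summands of $E$ then occur equivariantly in $R$. So $H\cong K_E\oplus H'$ as a representation of $\Res_{K_E/K}\mathbb G_m$. This group has a dense free orbit in $K_E$, and the quotient is birational to $H'$.

Let $d=4$ or $5$. Denote by $K'$ the field which belongs to the linear factor of $R$ ($F^\vee$ or $E$) and by $K''$ the other one. Let $h',h''$ be their degrees and put $T=T_{K''}$. The dimensions of the weight spaces do not depend on the summand of the linear factor. So $H\cong K'\otimes H''$, where $H''$ is a representation of $\Res_{K''/K}\mathbb G_m$ of dimension $\chi/h'\geq2h''$. Thus $\PP(H)/T_{K'}\sim\Res_{K'/K}\PP(H'')$, and we are done if $h''=1$.

Otherwise $h''=3$ or $5$, and over $\overline K$ the bundle in the quadratic factor is a sum of line bundles. Hence $\bigwedge^2K''$ is a direct summand of $H''$. A general bivector in odd dimension has a one-dimensional kernel. This gives an equivariant rational map $\PP(H'')\dashrightarrow\PP((K'')^\vee)$ with linear fibers. The $T$-orbit of the trace form is free and dense. So $\PP(H'')\sim T\times\mathbb A^c$ equivariantly, with trivial action on $\mathbb A^c$ and $c=\dim H''-h''\geq h''$. Our quotient is therefore birational to $T'\times\mathbb A^{h'c}$, where $T'=(\Res_{K'/K}T)/T$. The generic fiber of the $T$-torsor $\Res_{K'/K}T\to T'$ is killed by $h'$, because of the norm map. It is also killed by $h''$, since $H^1(L,T)=\ker(\operatorname{Br}L\to\operatorname{Br}(L\otimes K''))$ for every field $L\supset K$. So it is trivial. Thus $T'\times\mathbb A^{h''-1}\sim T'\times T\sim\Res_{K'/K}T$ is rational. As $h'c\geq h''-1$, the theorem follows.
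\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
It suffices to prove the statements about $\cH$. Those about $\cH_A$ follow from \S~\ref{hur} if $g=1$, and by restricting the canonical class to a general fiber if $g\geq2$. By Lemma~\ref{indep} we may assume that $Y$ is as in Proposition~\ref{ss}.

Choose a finite normal Galois cover $Z\to\overline{\cH}$ which orders the branch points and is sufficiently ramified along every boundary divisor. The models of Proposition~\ref{local} are obtained by blowing up and normalizing over the generic points of these divisors. So they glue with the family over $\cH$ to a model over a smooth open set $Z^0\subset Z$ whose complement has codimension $\geq2$. Apply \S~\ref{mor} and push forward to $\overline{\cH}$. We find that the classes
\[
\Theta_\rho=\kappa+\sum_Dv_D(\theta_\rho)\,D
\]
are pseudo-effective. Put $\Theta=\sum\alpha_\rho\Theta_\rho$. By \eqref{weights}, \eqref{can} and Proposition~\ref{local},
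\[
2K_{\overline{\cH}}=\kappa+\alpha(\kappa-\Delta)+\Theta+\Xi,
\]
where $\Xi$ is effective and contains all deep divisors if $d\leq5$.

On $Y^{(n)}$ let $\xi$ be the ample class of the divisor $y_0+Y^{(n-1)}$, and let $\vartheta$ be the pull-back of the theta class of $\Pic^nY$. Numerically $\kappa\equiv(2g-2)\xi$ and $\Delta\equiv2(n+g-1)\xi-2\vartheta$ (\cite{ACGH} Ch.~VIII \S~5). Hence
\begin{equation}\label{final}
2K_{\overline{\cH}}\equiv2(g-1-\alpha n)\,\xi+2\alpha\,\vartheta+\Theta+\Xi.
\end{equation}
The failure of \eqref{bound} is equivalent to $\alpha n\leq g-1$. So $K_{\overline{\cH}}$ is pseudo-effective and $\cH$ is not uniruled. This proves (i). The pull-back of $\xi$ is big, so (ii) follows if $\alpha n<g-1$.

There remains the case $g\geq2$, $d\leq5$, $n=N(g-1)$. For a general covering $E$ and $F$ are stable. By \S~\ref{CE} the coverings with given $E,F$ form the image of an open subset of $H^0(R)$. Since $\cH$ is not uniruled, the map $\pi\mapsto(E,F)$ is generically injective. Let $Z^1\subset Z^0$ be the complement of the deep divisors. There the model is natural, and $k=d$. So $\cV_\rho$ is the pull-back of a vector bundle $\mathcal E_\rho$ on $Y\times Z^1$ which extends the family of the $E^\vee$ or of the $F^\vee$. By the projection formula $\Theta_\rho$ pulls back to a positive multiple of $\Lambda(\mathcal E_\rho)$.

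A power of $\Lambda$ descends to an ample line bundle on the moduli space of semistable bundles with fixed determinant \cite{DN}. Its sections extend to the whole smooth stack of bundles with that determinant, because the unstable locus has codimension $\geq2$ when $g\geq2$. Pull them back to a general fiber of $Z^1\to\Pic^eY$. We obtain sections of a multiple of $\Theta$ which define a generically finite map and have poles only along deep divisors. So $\Theta+l\,\Xi$ is big on the general fiber for $l\gg0$, and $\Theta+l\,\Xi+l'\vartheta$ is big on $\overline{\cH}$ for $l'\gg0$. The classes $\Theta$, $\Xi$, $\vartheta$ are pseudo-effective, hence every combination of them with positive coefficients is big. By \eqref{final} the class $K_{\overline{\cH}}$ is big.
\end{proof}

\begin{rem}\label{special}
Let $g=2$, $d=3$, $e=1$, and let $w_1,w_2,w_3$ be three branch points of the hyperelliptic map $Y\to\PP^1$. Consider the triple coverings of $\PP^1$ simply branched at $w_1,w_2,w_3$ and at a variable point $x$. They form a cover of degree $4$ of the $x$-line whose monodromy at each $w_i$ is a $3$-cycle. This curve is rational. Pulling the coverings back to $Y$ and normalizing gives a rational curve in $\cH$ which dominates $|K_Y|$. So for some theta characteristic $A$ the curve $\cH_A$ has a rational component, although \eqref{bound} fails.
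\end{rem}

\end{document}
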